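\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\Pre}{\mathcal P}
\newcommand{\Bh}{\widehat{\mathcal B}}
\newcommand{\Ph}{\widehat{\mathcal P}}
\newcommand{\Pt}{\widetilde{\mathcal P}}
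\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\fr}[1]{\Z\langle #1\rangle}

\begin{document}
\title[The extended Bloch group of fields and local rings]{The extended Bloch group and $K_3$ of\\ arbitrary fields and local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zickert identified the extended Bloch group of a number field $F$ with $K_3^{\ind}(F)$. We prove that the same generators and relations describe $K_3^{\ind}$, torsion included, for every field other than $\F_2$ and $\F_3$ and for every local ring with infinite residue field. The two exceptions are necessary. We also confirm Zickert's expectation about the kernel of the map from the extended to the classical pre-Bloch group of a field, and we compute the extended Bloch group of every extension of $F^*$ by $\Z$.
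\end{abstract}
\maketitle

\section{Introduction}

Neumann~\cite{Neumann} refined the Bloch group of $\C$ by attaching to each generator $[z]$ a choice of logarithms of $z$ and $1-z$. In the form studied by Goette--Zickert~\cite{GZ}, this extended Bloch group is isomorphic to $H_3(\SL(2,\C))$, and hence, by Sah~\cite{Sah}, to $K_3^{\ind}(\C)$. Zickert~\cite{Z} made the construction algebraic. Given a field $F$ and an extension $\pi\colon E\to F^*$ with kernel $\Z$, he considered the group $\Ph_E(F)$ generated by the pairs $(e,f)\in E\times E$ with $\pi(e)+\pi(f)=1$, subject to lifted five term relations. The extended Bloch group $\Bh_E(F)$ is the kernel of $(e,f)\mapsto e\wedge f$.

The purpose of the construction is to recover the torsion that is lost in Suslin's exact sequence~\cite{Suslin}
\begin{equation}\label{Suslinseq}
0\to\widetilde{\mu_F}\to K_3^{\ind}(F)\to\B(F)\to0.
\end{equation}
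Here $\mu_F$ is the group of roots of unity. For a subgroup $\mu\subset\mu_F$, the group $\widetilde\mu$ is the non-split extension of $\mu$ by $\Z/2\Z$ if $\mu$ has an element of order two, and is $\mu$ otherwise.

Zickert proved that $\Bh_E(F)\cong K_3^{\ind}(F)$ for torsion free $E$, provided that $F$ embeds in $\C$, $\mu_F$ is finite and $F^*/\mu_F$ is free \cite[Theorem~7.13]{Z}. Together with $F=\C$, this is also the range recorded in his later paper~\cite{Z2}. The other fields of characteristic zero can be reached from it by a direct limit. The proof detects torsion with the complex dilogarithm, so it says nothing in positive characteristic.

In Sections~\ref{secExt} and~\ref{secRing} we let the kernel of $\pi$ be an arbitrary abelian group. All torsion free extensions turn out to have the same extended Bloch group, and one of these extensions is functorial. This gives a group $\Bh(R)$ for every local ring $R$ whose residue field has at least four elements, and removes the difficulty described in \cite[Remark~4.6]{Z}. We prove the following.

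\begin{thm}\label{main}
Let $R$ be a field with at least four elements, or a local ring with infinite residue field. There is an isomorphism
\[\widehat\lambda\colon K_3^{\ind}(R)\cong\Bh(R),\]
natural for all homomorphisms between such rings. For every surjection $E\to R^*$ from a torsion free abelian group, it yields an exact sequence
\[0\to K_3^{\ind}(R)\to\Ph_E(R)\xrightarrow{\ \widehat\nu\ }\wedge^2(E)\to K_2(R)\to0.\]
\end{thm}

Over $\F_2$ and $\F_3$ there are no five term relations. The groups $\Bh_E$ are then free, while $K_3^{\ind}$ has order $3$ and $8$. Among fields, the range of the theorem is therefore the largest possible. Every field has a torsion free extension with kernel $\Z$, because $\mu_F$ embeds in $\Q/\Z$ and $\Ext(F^*,\Z)\to\Ext(\mu_F,\Z)$ is onto. So the theorem applies to Zickert's groups exactly as he defined them.

For a local ring, Mirzaii--Mokari~\cite{MM} and Mirzaii~\cite{Mlocal} proved, under assumptions on the residue field, that there is an exact sequence $T_R\to K_3^{\ind}(R)\to\B(R)\to0$ with $T_R$ an explicit torsion group. They showed that the first map is injective for domains, but did not determine its kernel in general. Theorem~\ref{main} describes $K_3^{\ind}(R)$ exactly, also in the presence of zero divisors.

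In Section~\ref{secFields} we treat all extensions by $\Z$, torsion free or not. The first statement below is the one expected in \cite[Remark~3.14]{Z}.

\begin{thm}\label{allE}
Let $F$ be a field with at least four elements, let $E$ be any extension of $F^*$ by $\Z$, and let $\mu_E\subset\mu_F$ be the image of the torsion subgroup of $E$. There are exact sequences
\begin{gather*}
0\to E/2\Z\xrightarrow{\ \chi\ }\Ph_E(F)\to\Pre(F)\to0,\\
0\to\widetilde{\mu_E}\to K_3^{\ind}(F)\to\Bh_E(F)\to0.
\end{gather*}
In particular, $K_3^{\ind}(F)\to\Bh_E(F)$ is an isomorphism if and only if $E$ is torsion free.
\end{thm}

For rings, the analogue of $\widetilde{\mu_F}$ need not inject into $K_3^{\ind}$ (Remark~\ref{dual}), so one cannot argue by comparing short exact sequences. Instead, Section~\ref{secCochains} extends the cocycle of Dupont--Zickert~\cite{DZ} and Zickert from $\SL(2)$ to $\GL(2)$, and to tuples that are not in general position. On monomial matrices the extended cocycle makes sense with any abelian group in place of $R^*$. In Section~\ref{secK} we use this to compute its kernel by resolving $R^*$ by free abelian groups. The reduction to monomial matrices by means of the projective line follows Suslin~\cite{Suslin}.

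\section{Preliminaries}

Throughout, $R$ is a commutative local ring, possibly a field, whose residue field $k$ has at least four elements. Homology has integer coefficients. As in~\cite{Z}, $\wedge^2(A)$ is the quotient of $A\otimes A$ by the elements $a\otimes b+b\otimes a$. The usual exterior powers are written $\Lambda^nA$.

\subsection{The classical Bloch group}
Let $W=\{z\in R\mid z,\,1-z\in R^*\}$. A \emph{five term tuple} is a tuple
\[(z_0,\dots,z_4)=\Big(x,\ y,\ \frac yx,\ \frac{1-x^{-1}}{1-y^{-1}},\ \frac{1-x}{1-y}\Big),\qquad x,\ y,\ y/x\in W.\]
The group $\Pre(R)$ is the quotient of $\Z[W]$ by the corresponding sums $\sum(-1)^i[z_i]$. The map $\Pre(R)\to\wedge^2(R^*)$, $[z]\mapsto z\wedge(1-z)$, has kernel $\B(R)$ by definition. For the rings of Theorem~\ref{main} its cokernel is $K_2(R)$, by Matsumoto's theorem and van der Kallen~\cite{vdK}.

\begin{thm}[Quillen~\cite{Quillen}; Hutchinson~{\cite[Section~7]{Hfin}}]\label{orders}
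The group $K_3(\F_q)$ has order $q^2-1$. For $q\ge4$, the order of $\B(\F_q)$ is $(q+1)/2$ if $q$ is odd and $q+1$ if $q$ is even.\qed
\end{thm}

\subsection{Homology of linear groups}
Write $G=\GL(2,R)$, and let $B\supset T\supset Z$ be the subgroups of upper triangular, diagonal and scalar matrices. A \emph{line} is a rank one direct summand of $R^2$. Let $X_p$ be the set of $(p+1)$--tuples of lines any two of which span $R^2$.

\begin{lemma}[{\cite[Lemma~3.21]{Hloc}}]\label{acyclic}
The augmented complex $\Z[X_*]\to\Z$ is exact in degrees less than $|k|$.\qed
\end{lemma}

Block sum of matrices induces a product $\cup$ on the homology of the general linear groups. We regard units as classes in $H_1(\GL(1,R))$.

\begin{thm}[Nesterenko--Suslin~\cite{NS}; see also \cite{MM}]\label{NSthm}
Suppose $k$ is infinite.
\begin{enumerate}[(i)]
\item The inclusion $T\subset B$ is a homology isomorphism.
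\item The map $H_n(\GL(n,R))\to H_n(\GL(R))$ is an isomorphism.
\item The rule $\{a_1,\dots,a_n\}\mapsto a_1\cup\dots\cup a_n$ identifies $K_n^M(R)$ with the cokernel of $H_n(\GL(n-1,R))\to H_n(\GL(n,R))$.\qed
\end{enumerate}
\end{thm}

For commuting matrices $x_i$, let $\bc(x_1,\dots,x_r)$ be the Pontryagin product of their classes in $H_1$. It is multilinear and alternating. For $2\le n\le\infty$, let $D_n\subset H_3(\GL(n,R))$ be generated by the image of $H_3(\GL(1,R))$ and the classes $\bc(x,y,z)$ with $x,y,z$ diagonal. Recall that $K_3^{\ind}(R)$ is the cokernel of $K_3^M(R)\to K_3(R)$. For infinite $k$, the next result is essentially contained in the proof of \cite[Theorem~5.1]{MM}.

\begin{prop}\label{Hurewicz}
For $R$ as in Theorem~\ref{main}, the Hurewicz map induces an isomorphism $K_3^{\ind}(R)\cong H_3(\GL(R))/D_\infty$.
\end{prop}
\begin{proof}
Block sum $R^*\times\SL(R)\to\GL(R)$ is a homology isomorphism. Hence
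\[H_3(\GL(R))=H_3(\SL(R))\oplus S,\qquad S=R^*\cup H_2(\SL(R))+H_3(\GL(1,R)).\]
Modulo $S$, the group $D_\infty$ is generated by the classes $\bc(x,y,z)$ in which $x$, $y$, $z$ each have a single nontrivial diagonal entry, say $a$, $b$, $c$. If the three entries occupy the same position, the class lies in $S$.

Suppose $k$ is infinite. Then $H_2(\SL(R))=K_2(R)$ is generated by the symbols, whose images in $H_2(\GL(R))$ are $\bc(b,c)-b\cup c$. So $S\subset D_\infty$, and if the three positions are not all equal, then $\bc(x,y,z)\equiv a\cup b\cup c$ modulo $S$. By \cite[Corollary~2.2]{MM}, the Hurewicz image of $\{a,b,c\}$ is
\[\bc\big(\diag(a,1,1),\diag(b,b^{-1},1),\diag(c,c,c^{-2})\big)\equiv-a\cup b\cup c\pmod S.\]
Thus $D_\infty$ is the sum of $S$ and the image of $K_3^M(R)$. The quotient of $H_3(\SL(R))$ by that image is $K_3^{\ind}(R)$, by \cite[Corollary~2.4]{MM}.

If $R$ is a finite field, then $K_2(R)$, $K_3^M(R)$ and $H_2(\GL(R))$ vanish. So $D_\infty=S$, and $K_3(R)=H_3(\SL(R))$ by the Hurewicz theorem.
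\end{proof}

For these rings we thus have a natural map
\[\kappa\colon H_3(G)\to H_3(\GL(R))/D_\infty\cong K_3^{\ind}(R).\]

\begin{thm}[Suslin~\cite{Suslin}; see {\cite[Theorem~5.1]{MM}}]\label{Suslintors}
If $F$ is an infinite field and $\mu\subset F^*$ is a finite subgroup, then $\xi\mapsto\diag(\xi,\xi^{-1})$ induces an injection $H_3(\mu)\to K_3^{\ind}(F)$.\qed
\end{thm}

\section{Extensions with arbitrary kernel}\label{secExt}

By an \emph{extension} of an abelian group $A$ we mean any surjection $\pi\colon E\to A$ of abelian groups. Its kernel is denoted by $N$. We write $E$ additively and $A$ multiplicatively. Apart from the freedom in $N$ and $R$, the following definition is Zickert's.

\begin{defn}
Let $E$ be an extension of $R^*$. A \emph{flattening} of $z\in W$ is a pair $(e,f)\in E\times E$ with $\pi(e)=z$ and $\pi(f)=1-z$. A \emph{lifted five term tuple} is a tuple $\alpha$ of flattenings $(e_i,f_i)$, $0\le i\le4$, such that
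\begin{equation}\label{five}
e_2=e_1-e_0,\quad e_4=f_0-f_1,\quad e_3=e_2+e_4,\quad f_3=f_2-f_1,\quad f_4=f_3+e_0.
\end{equation}
The group $\Ph_E(R)$ is the free abelian group on the flattenings modulo the sums $\widehat\rho(\alpha)=\sum(-1)^i(e_i,f_i)$. The group $\Bh_E(R)$ is the kernel of
\[\widehat\nu\colon\Ph_E(R)\to\wedge^2(E),\qquad(e,f)\mapsto e\wedge f.\]
\end{defn}

The map $\widehat\nu$ is well defined, since in any abelian group \eqref{five} implies
\begin{equation}\label{wedgezero}
\sum(-1)^ie_i\wedge f_i=e_0\wedge e_4+e_4\wedge e_0=0.
\end{equation}
Each $\alpha$ lies over a five term tuple. The $\alpha$ over a given five term tuple are obtained by choosing $e_0,f_0,e_1,f_1,f_2$ freely in their fibers.

For any extension of any abelian group, put
\[Q(E,N)=(E\otimes N)\big/\langle p\otimes q+q\otimes p\mid p,q\in N\rangle,\]
and write $e\cdot q$ for the class of $e\otimes q$. When $N=\Z$, this group is $E/2\Z$. Define
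\[\beta\colon Q(E,N)\to\wedge^2(E),\quad e\cdot q\mapsto e\wedge q,\qquad L(E,N)=\Ker(\beta).\]
The cokernel of $\beta$ is $\wedge^2(E/N)$.

\begin{lemma}\label{betainj}
If $E/N$ is torsion free, then $L(E,N)=0$.
\end{lemma}
\begin{proof}
By passing to direct limits we may assume that $E$ is finitely generated. Then $E=N\oplus E_1$, and $\beta$ is the inclusion of the summand $\wedge^2(N)\oplus(E_1\otimes N)$ in $\wedge^2(E)$.
\end{proof}

\subsection{Changing a flattening}
The arguments of \cite[Section~3.1]{Z} adapt to arbitrary $N$ as follows.

\begin{prop}\label{chiprop}
There is a homomorphism $\chi\colon Q(E,N)\to\Ph_E(R)$ with $\widehat\nu\chi=\beta$ such that, for all flattenings $(e,f)$ and all $p,q\in N$,
\begin{equation}\label{shift}
(e+p,f+q)-(e,f)=\chi(e\cdot q-f\cdot p+p\cdot q).
\end{equation}
\end{prop}
\begin{proof}
Put $\chi_q(e,f)=(e,f+q)-(e,f)$. Adding $q$ to $f_0$, $f_1$ and $f_2$ in a lifted five term tuple does not change its last two flattenings. Hence
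\begin{equation}\label{three}
\chi_q(e_0,f_0)-\chi_q(e_1,f_1)+\chi_q(e_1-e_0,f_2)=0.
\end{equation}
Since $|k|\ge4$, every flattening occurs as $(e_0,f_0)$. As $f_0$ can be varied alone, $\chi_q(e,f)$ does not depend on $f$, and we write $\chi_q(e)$. This is defined on the complement of $H=\Ker(E\to k^*)$, a subgroup of index at least three. By \eqref{three} it is additive wherever that makes sense.

Such a map extends uniquely to a homomorphism on $E$ \cite[Lemma~3.9]{Z}. Indeed, for $h\in H$ the difference $\chi_q(h+e)-\chi_q(e)$ takes equal values at any two elements $e\notin H$ in different cosets, so it is constant; call it $\chi_q(h)$. If $e,e'\notin H$ and $e+e'\in H$, additivity follows by expanding $\chi_q(e+e'+u)$ for some $u$ with $u,\,e'+u\notin H$. The other cases are immediate. Clearly $\chi_q$ is also additive in $q$.

If $\alpha$ satisfies \eqref{five}, so does $\big((f_1,e_1),(f_0,e_0),(e_4,f_4),(e_3,f_3),(e_2,f_2)\big)$. Subtracting the two relations gives $(e_0,f_0)+(f_0,e_0)=(e_1,f_1)+(f_1,e_1)$. So $(e,f)+(f,e)$ is the same for all flattenings of a given $z$, and therefore $(e+p,f)-(e,f)=-\chi_p(f)$. Performing the two shifts in either order, we find
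\[(e+p,f+q)-(e,f)=\chi_q(e+p)-\chi_p(f)=\chi_q(e)-\chi_p(f+q).\]
Thus $\chi_q(p)+\chi_p(q)=0$, and $\chi(e\cdot q)=\chi_q(e)$ is the required map.
\end{proof}

\subsection{Changing the extension}
Let $E$ and $E'$ be extensions of $A$ and $A'$. A \emph{covering} of a homomorphism $A'\to A$ is a lift $\Psi\colon E'\to E$. It induces maps on $Q$ and $L$. If $A'\to A$ is the map on units given by a ring homomorphism, $\Psi$ also induces maps on $\Ph$ and $\Bh$, and these commute with $\chi$. The first lemma below generalizes \cite[Theorem~3.21]{Z}.

\begin{lemma}\label{homotopy}
Two coverings $\Psi_1,\Psi_2$ of the same homomorphism induce the same maps on $L$ and on $\Bh$.
\end{lemma}
\begin{proof}
Let $\phi=\Psi_2-\Psi_1\colon E'\to N$. The expression
\[h(e\wedge f)=\Psi_1(e)\cdot\phi(f)-\Psi_1(f)\cdot\phi(e)+\phi(e)\cdot\phi(f)\]
is bilinear and antisymmetric, so it defines $h\colon\wedge^2(E')\to Q(E,N)$. On $Q(E',N')$ we have $\Psi_{2*}-\Psi_{1*}=h\beta$, because $-\Psi_1(q)\cdot\phi(e)=\phi(e)\cdot\Psi_1(q)$ for $q\in N'$. On $\Ph_{E'}$ we have $\Psi_{2*}-\Psi_{1*}=\chi h\widehat\nu$ by \eqref{shift}.
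\end{proof}

\begin{lemma}\label{surj}
Let $E'\to E$ be a surjective covering of the identity of $A$, with kernel $K$. The sequences
\begin{gather*}
Q(E',K)\to Q(E',N')\to Q(E,N)\to0,\\
L(E',K)\to L(E',N')\to L(E,N)\to0
\end{gather*}
are exact. If $A=R^*$, so are
\begin{gather*}
Q(E',K)\xrightarrow{\chi}\Ph_{E'}(R)\to\Ph_E(R)\to0,\\
L(E',K)\xrightarrow{\chi}\Bh_{E'}(R)\to\Bh_E(R)\to0.
\end{gather*}
\end{lemma}
\begin{proof}
The group $Q(E,N)$ is the quotient of $Q(E',N')$ by the images of $E'\otimes K$ and $K\otimes N'$. The second image lies in the first, by antisymmetry. This gives the first sequence. Flattenings and lifted five term tuples lift from $E$ to $E'$. So the kernel of $\Ph_{E'}(R)\to\Ph_E(R)$ is generated by the differences \eqref{shift} with $p,q\in K$, which gives the third. Both sequences map to the exact sequence
\[Q(E',K)\to\wedge^2(E')\to\wedge^2(E)\to0,\]
by the identity on the first term. The other two follow by a diagram chase.
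\end{proof}

\section{The extended Bloch group of a local ring}\label{secRing}

For an abelian group $A$, let $\fr A$ be the free abelian group on symbols $\ell(a)$, $a\in A$, modulo $\ell(1)=0$. It is a free group in the abelian sense, and $\ell(a)\mapsto a$ makes it an extension of $A$. Denote its kernel by $N(A)$, and put
\[Q(A)=Q(\fr A,N(A)),\qquad L(A)=L(\fr A,N(A)).\]
These are functors of $A$ that commute with direct limits.

\begin{defn}
The groups $\Ph(R)$ and $\Bh(R)$ are $\Ph_E(R)$ and $\Bh_E(R)$ for the extension $E=\fr{R^*}$.
\end{defn}

Since $\fr A$ is free, it admits a covering to any extension $E$ of $A$. By Lemma~\ref{homotopy}, the induced maps on $L$ and $\Bh$ are canonical.

\begin{prop}\label{anyE}
For every extension $E$ of $R^*$ there is an exact sequence
\[L(E)\xrightarrow{\ \chi\circ L(\pi)\ }\Bh(R)\to\Bh_E(R)\to0.\]
If $E$ is torsion free, then $\Bh(R)\cong\Bh_E(R)$. Likewise, $L(A)\cong L(E,N)$ for every torsion free extension $E$ of an abelian group $A$.
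\end{prop}
\begin{proof}
The group $E'=\fr E$ surjects onto both $\fr A$ and $E$. By Lemmas~\ref{betainj} and~\ref{surj}, the first surjection induces isomorphisms on $L$ and, if $A=R^*$, on $\Bh$. Now apply Lemma~\ref{surj} to the second surjection, for which $L(E',K)=L(E)$. This group vanishes if $E$ is torsion free. The resulting maps are the canonical ones by Lemma~\ref{homotopy}.
\end{proof}

For $E=R^*$ we obtain an exact sequence
\begin{equation}\label{LBB}
L(R^*)\xrightarrow{\ \chi\ }\Bh(R)\to\B(R)\to0.
\end{equation}

\begin{lemma}\label{Lcyclic}
If $\mu$ is cyclic of order $n$, then $L(\mu)$ is cyclic of order $n$ for odd $n$ and $2n$ for even $n$. If the torsion subgroup $\mu$ of $A$ is a union of cyclic groups, then $L(\mu)\cong L(A)$.
\end{lemma}
\begin{proof}
Here the union is a directed one, so by passing to direct limits we may assume $A=\mu\times A'$, with $\mu$ cyclic of order $n$ and $A'$ free. Use the extension $E=\Z\oplus A'$, with $N=n\Z$. Then $Q(E,N)=\Z/2n\Z\oplus A'$, and $\beta$ is multiplication by $n$ into the summand $\Z/2\Z\oplus A'$ of $\wedge^2(E)$. Its kernel consists of the $r\in\Z/2n\Z$ with $rn$ even.
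\end{proof}

\subsection{A second presentation}
Let $e,f\in\fr A$ lie over $a,b\in A$. Write $e=\ell(a)+p$ and $f=\ell(b)+q$, and set
\[\theta(e,f)=\ell(a)\cdot q-\ell(b)\cdot p+p\cdot q\in Q(A).\]
This is natural in $A$, and
\begin{equation}\label{betatheta}
\beta\theta(e,f)=e\wedge f-\ell(a)\wedge\ell(b).
\end{equation}
Put $\Pt(R)=Q(R^*)\oplus\Z[W]$, and define
\[\epsilon\colon\Pt(R)\to\Ph(R),\qquad y\mapsto\chi(y),\quad[z]\mapsto(\ell(z),\ell(1-z)).\]
For a flattening $(e,f)$ of $z$, let $j(e,f)=\theta(e,f)+[z]$. By \eqref{shift} we have $\epsilon j(e,f)=(e,f)$. The elements $j(e,f)$ generate $\Pt(R)$, because $j(e,f+q)-j(e,f)=e\cdot q$ and $\pi^{-1}(W)$ generates $\fr{R^*}$. It follows that
\begin{equation}\label{kereps}
\Ker(\epsilon)\text{ is generated by the elements }j\widehat\rho(\alpha).
\end{equation}
We will recognize these elements by the following criterion.

\begin{lemma}\label{recognize}
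Let $A$ be a free abelian group and $\phi\colon A\to R^*$ a homomorphism. Let $(z_i,z_i')\in A^2$, $0\le i\le4$, satisfy \eqref{five} written multiplicatively, and assume $\phi(z_i)+\phi(z_i')=1$. Suppose that $y\in Q(A)$ satisfies
\[\beta(y)=-\sum(-1)^i\ell(z_i)\wedge\ell(z_i').\]
Then $\phi_*(y)+\sum(-1)^i[\phi(z_i)]=j\widehat\rho(\alpha)$ for every lifted five term tuple $\alpha$ over $(\phi(z_0),\dots,\phi(z_4))$.
\end{lemma}
\begin{proof}
Adding a free summand to $A$, we may assume that $\phi$ is onto. Then $\fr A\to\fr{R^*}\times_{R^*}A$ is onto, since $\ell(a)$ maps to $(0,a)$ for $a\in\Ker(\phi)$. Lift the five free entries of $\alpha$ accordingly, and define the other five by \eqref{five}. This gives pairs $(e_i,f_i)$ in $\fr A$ that lie over both $\alpha$ and the $(z_i,z_i')$. By \eqref{wedgezero} and \eqref{betatheta}, the elements $y$ and $\sum(-1)^i\theta(e_i,f_i)$ have the same image under $\beta$. They are equal by Lemma~\ref{betainj}. Now apply $\phi_*$.
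\end{proof}

\section{Cochains and the homology of $\GL(2,R)$}\label{secCochains}

\subsection{Cochains with values in an abelian group}
A \emph{cochain} on $\Delta^n$ with values in $A$ is a family $c=(c_{ij})_{0\le i<j\le n}$ in $A$. To \emph{rescale} it is to multiply all $c_{ij}$ by one element of $A$. We write $\partial_ic$ for its faces and $\partial c$ for their formal alternating sum, and we extend functions of cochains linearly. Put $\tilde c_{ij}=\ell(c_{ij})$. For $n=2$ let
\[m(c)=\ell(c_{01}/c_{02})\wedge\ell(c_{12}/c_{02}),\qquad\widehat\sigma(c)=(\tilde c_{01}-\tilde c_{02},\ \tilde c_{12}-\tilde c_{02}).\]
For $n=3$ let
\begin{gather*}
z(c)=\frac{c_{03}c_{12}}{c_{02}c_{13}},\qquad z'(c)=\frac{c_{01}c_{23}}{c_{02}c_{13}},\\
\widehat\sigma(c)=(\tilde c_{03}+\tilde c_{12}-\tilde c_{02}-\tilde c_{13},\ \tilde c_{01}+\tilde c_{23}-\tilde c_{02}-\tilde c_{13}),\\
\omega(c)=\theta\widehat\sigma(c)-\theta\widehat\sigma(\partial c)\in Q(A).
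\end{gather*}
For $n=3$, the pair $\widehat\sigma(c)$ is the one used in \cite[Section~6]{Z}, and the two direct computations in the next proof are taken from there.

\begin{lemma}\label{omega}
\begin{enumerate}[(i)]
\item For a cochain $c$ on $\Delta^3$, we have
\[\beta\omega(c)=m(\partial c)-\ell(z(c))\wedge\ell(z'(c)),\]
and $\omega(c)$ is invariant under rescaling.
\item For a cochain $c$ on $\Delta^4$, the pairs $(z(\partial_ic),z'(\partial_ic))$ satisfy \eqref{five}.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $r=\tilde c_{12}-\tilde c_{13}$, $r'=\tilde c_{23}-\tilde c_{13}$, $s=\tilde c_{03}-\tilde c_{02}$ and $s'=\tilde c_{01}-\tilde c_{02}$. The alternating sum of the wedge products of the pairs $\widehat\sigma(\partial_ic)$ is
\[r\wedge r'+s\wedge r'-s'\wedge(r+s)=(r+s)\wedge(r'+s').\]
This is the wedge product of the pair $\widehat\sigma(c)$, so the formula follows from \eqref{betatheta}. By naturality, it suffices to prove invariance when $A$ is free on the $c_{ij}$ and the scaling factor. Then $\beta$ is injective, and $\beta\omega(c)$ is visibly invariant.

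(ii) In additive notation, with $ij$ standing for $c_{ij}$, the five pairs are
\begin{align*}
e_0&=14+23-13-24,&f_0&=12+34-13-24,\\
e_1&=04+23-03-24,&f_1&=02+34-03-24,\\
e_2&=04+13-03-14,&f_2&=01+34-03-14,\\
e_3&=04+12-02-14,&f_3&=01+24-02-14,\\
e_4&=03+12-02-13,&f_4&=01+23-02-13,
\end{align*}
and \eqref{five} can be read off.
\end{proof}

Suppose that $\{0,\dots,n\}$ is partitioned into intervals, called \emph{blocks}. A \emph{block cochain} is a cochain of the form
\begin{equation}\label{block}
c_{ij}=\begin{cases}a_ib_j&\text{if $i$ and $j$ lie in the same block},\\ a_ia_jd_{IJ}&\text{if $i$ and $j$ lie in blocks $I\ne J$},\end{cases}
\end{equation}
with $a_i,b_i,d_{IJ}\in A$. Its faces are again block cochains.

\begin{lemma}\label{degenerate}
Let $c$ be a block cochain on $\Delta^n$ with at most $n$ blocks, and let $r$ be the least index such that $r$ and $r+1$ share a block.
\begin{enumerate}[(i)]
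\item If $n=3$, then $z(c)=1$ or $z'(c)=1$. Hence $\beta\omega(c)=m(\partial c)$.
\item If $n=4$, then $\partial_rc$ and $\partial_{r+1}c$ have the same $z$ and $z'$, and $\omega(\partial c)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $c_{ij}$ by $\bar c_{ij}=c_{ij}/(a_ia_j)$ does not change $z$ or $z'$ on any face. We have $\bar c_{rj}=\bar c_{r+1,j}$ for $j>r+1$. By the minimality of $r$, we also have $\bar c_{ir}=\bar c_{i,r+1}$ for $i<r$. For $n=3$ this gives $z(c)=1$ if $r\in\{0,2\}$, and $z'(c)=1$ if $r=1$. Since $\ell(1)=0$, (i) follows.

For $n=4$ it gives $\partial_r\bar c=\partial_{r+1}\bar c$, and (i) applies to the other three faces. So $\beta\omega(\partial c)=m(\partial\partial c)=0$ by Lemma~\ref{omega}. By naturality we may assume that $A$ is free on the $a_i$, $b_i$ and $d_{IJ}$, and then $\beta$ is injective.
\end{proof}

Following \cite{Z}, call a cochain with values in $R^*$ \emph{ideal} if $z+z'=1$ on each $3$--face. For an ideal cochain $c$ on $\Delta^3$, put
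\[\Phi(c)=\omega(c)+[z(c)]\in\Pt(R).\]
By Lemma~\ref{omega}, we have $\widehat\nu\epsilon\Phi(c)=m(\partial c)$.

\begin{lemma}\label{ideal4}
If $c$ is an ideal cochain on $\Delta^4$, then $\Phi(\partial c)=j\widehat\rho(\alpha)$ for every lifted five term tuple $\alpha$ over the $z(\partial_ic)$.
\end{lemma}
\begin{proof}
Let $A$ be free on the ten edges of $\Delta^4$, let $u$ be the tautological cochain, and let $\phi$ send $u$ to $c$. By Lemma~\ref{omega}, we may apply Lemma~\ref{recognize} with $y=\omega(\partial u)$.
\end{proof}

\subsection{A filtered resolution}
Call a tuple $(g_0,\dots,g_n)$ in $G$ \emph{admissible} if $\{0,\dots,n\}$ has a partition into intervals with the following property: the lines $Rg_i\be_1$ and $Rg_j\be_1$ are equal when $i$ and $j$ share a block, and span $R^2$ otherwise. Call it \emph{generic} if all blocks are singletons. The admissible tuples span a complex $\widetilde\cC$ of free $G$--modules. Let $\widetilde\cC^p$ be spanned by the tuples with at most $p+1$ blocks, and let $\cC$ and $\cC^p$ be the coinvariants.

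The quotient $\widetilde\cC^p/\widetilde\cC^{p-1}$ has one summand for each $(l_0,\dots,l_p)\in X_p$. Up to a shift by $p$, this summand is the tensor product of the standard complexes of all tuples in the nonempty sets $\{g\mid Rg\be_1=l_s\}$, $0\le s\le p$. So the quotient is a shifted free resolution of $\Z[X_p]$, and
\begin{equation}\label{graded}
H_n(\cC^p,\cC^{p-1})=H_{n-p}(G,\Z[X_p]).
\end{equation}
Up to sign, the connecting maps between these groups are induced by the boundary of $\Z[X_*]$. It also follows that $\widetilde\cC$ has the same homology as $\Z[X_*]$. By Lemma~\ref{acyclic}, the inclusion of $\cC$ in the bar complex induces isomorphisms $H_n(\cC)\cong H_n(G)$ for $n\le3$.

To an admissible tuple $\sigma$ we attach the cochain
\[c(\sigma)_{ij}=\begin{cases}\det(g_i\be_1,g_j\be_2)&\text{if $i$ and $j$ share a block},\\ \det(g_i\be_1,g_j\be_1)&\text{otherwise}.\end{cases}\]
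The case distinction is modeled on Kubota's cocycle~\cite{Kubota}. The construction commutes with faces, and translating $\sigma$ by $g\in G$ rescales $c(\sigma)$ by $\det g$. It gives a block cochain. Indeed, for $i$ in a block $I$ we can write $g_i=h_I\left(\begin{smallmatrix}a_i&*\\0&b_i\end{smallmatrix}\right)$ with $h_I\in\SL(2,R)$, and then \eqref{block} holds with $d_{IJ}=\det(h_I\be_1,h_J\be_1)$. If $\sigma$ is generic, $c(\sigma)$ is ideal by the Pl\"ucker relation.

We can therefore define $m\colon\cC_2\to\wedge^2\fr{R^*}$ and $\Phi\colon\cC_3\to\Pt(R)$ by
\[m(\sigma)=m(c(\sigma)),\qquad\Phi(\sigma)=\begin{cases}\omega(c(\sigma))+[z(c(\sigma))]&\text{if $\sigma$ is generic},\\ \omega(c(\sigma))&\text{otherwise}.\end{cases}\]

\begin{prop}\label{cocycle}
We have $\widehat\nu\epsilon\Phi=m\partial$ on $\cC_3$. Moreover, $\Phi\partial(\cC^3_4)=0$ and $\Phi\partial(\cC_4)=\Ker(\epsilon)$.
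\end{prop}
\begin{proof}
The first two claims follow from Lemmas~\ref{omega} and~\ref{degenerate}. Every five term tuple $(z_0,\dots,z_4)$ arises from a generic tuple: take as first columns $(1-z_1,1)$, $(1-z_0,1)$, $(0,1)$, $(1,0)$, $(1,1)$. The third claim thus follows from Lemma~\ref{ideal4} and \eqref{kereps}.
\end{proof}

Hence $\epsilon\Phi$ induces a homomorphism
\[\Phi_*\colon H_3(G)\to\Bh(R).\]
It is natural in $R$, because ring homomorphisms preserve admissible tuples and their blocks.

\section{Comparison with algebraic $K$--theory}\label{secK}

In this section $k$ is infinite. We prove Theorem~\ref{main} in this case by showing that $\Phi_*$ and $\kappa$ are both surjective with kernel $D_2$. There are four steps. The first analyzes the cocycle on monomial matrices, and the second deduces the claim for $\Phi_*$. The third extends $\Phi_*$ to $\GL(3,R)$, and the fourth deduces the claim for $\kappa$.

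\subsection{Step one: Monomial matrices}
For an abelian group $A$, let $\Pi(A)=A^2\rtimes\langle\tau\rangle$, where $\tau$ has infinite order and interchanges the factors. Let $\widetilde\cM(A)$ be the complex spanned by the tuples $(\gamma_0,\dots,\gamma_n)$ with
\[\gamma_i=\tau^{r_i}(a_i,b_i),\qquad r_0\le\dots\le r_n\le r_0+1.\]
Such a tuple has one or two blocks, according to the values of $r_i$. Filtering by the number of blocks as before, we see that $\widetilde\cM(A)$ has the homology of the cellular chain complex of the real line. It is thus a free resolution of $\Z$, and its complex of coinvariants $\cM(A)$ computes $H_*(\Pi(A))$. The long exact sequence of the filtration is the Wang sequence
\begin{equation}\label{Wang}
0\to H_n(A^2)_\tau\to H_n(\Pi(A))\to H_{n-1}(A^2)^\tau\to0.
\end{equation}

Attach to each tuple the block cochain \eqref{block} with $d_{IJ}=1$. Left multiplication by $\tau$ leaves it unchanged, and left multiplication by $(s,t)\in A^2$ rescales it by $st$. Let $\cL(A)$ be the complex $Q(A)\to\wedge^2\fr A$, placed in degrees $3$ and $2$. Its homology groups are $L(A)$ and $\wedge^2(A)$. By Lemma~\ref{degenerate}, $\omega$ and $m$ define a chain map
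\[\Theta\colon\cM(A)\to\cL(A)\]
that is natural in the abelian group $A$.

We have $H_2(A^2)=\Lambda^2A\oplus\Lambda^2A\oplus(A\otimes A)$, where $\tau$ interchanges the first two summands and sends $a\otimes b$ to $-b\otimes a$. For $n=2$, \eqref{Wang} therefore reads
\begin{equation}\label{H2Pi}
0\to\Lambda^2A\oplus\wedge^2(A)\to H_2(\Pi(A))\to A\to0.
\end{equation}
For the bar symbol $[(a,b)|(a',b')]$ of $A^2$, the image of $m$ in $\wedge^2(A)$ is $a\wedge b'$. So the restriction of $\Theta_*$ to $\Lambda^2A\oplus\wedge^2(A)$ is the second projection.

\begin{prop}\label{monomial}
The map $\Theta_*\colon H_3(\Pi(A))\to L(A)$ is surjective. Its kernel is generated by the images of $H_3(A\times1)$ and $\Lambda^3(A^2\times\langle\tau^2\rangle)$.
\end{prop}
\begin{proof}
We use the method of derived functors of Dold--Puppe~\cite{DP}. Choose a simplicial resolution $A_\bullet\to A$ by free abelian groups. Let $\cF$ be one of three functors: the bar complex, $\cM$, or $\cL$.

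We claim that $\cF_n(A_\bullet)\to\cF_n(A)$ is a resolution for each $n$. In the first two cases $\cF_n(A)$ is a finite sum of functors $\Z[A^r]$, and $A_\bullet^r\to A^r$ is a weak equivalence. It follows that $\fr{A_\bullet}\to\fr A$ and $N(A_\bullet)\to N(A)$ are also weak equivalences. All terms are free, so these two maps are simplicial homotopy equivalences, and such equivalences are preserved by arbitrary functors. This proves the claim for $\cL_2$. For $\cL_3$ it follows from the natural exact sequence
\[0\to\Sym^2N(A)\to\fr A\otimes N(A)\to Q(A)\to0,\]
whose first map is $pq\mapsto p\otimes q+q\otimes p$.

We obtain spectral sequences $E^2_{pq}=H_p(H_q\cF(A_\bullet))\Rightarrow H_{p+q}\cF(A)$. For $q\le1$, the functor $H_q\cF$ is one of $0$, $\Z$, $A$ and $A\oplus\Z$, so $E^2_{pq}=0$ for $p>0$. Hence there are exact sequences, compatible with maps between the functors,
\[H_3\cF(A_0)\to H_3\cF(A)\to H_1(H_2\cF(A_\bullet))\to0.\]
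By \eqref{H2Pi} and the vanishing of $H_1(A_\bullet)$, $H_2(A_\bullet)$ and $L(A_0)$, they take the form
\begin{gather*}
H_3(A_0)\to H_3(A)\to H_1(\Lambda^2A_\bullet)\to0,\\
H_3(\Pi(A_0))\to H_3(\Pi(A))\to H_1(\Lambda^2A_\bullet)\oplus H_1(\wedge^2A_\bullet)\to0,\\
0\to L(A)\to H_1(\wedge^2A_\bullet)\to0.
\end{gather*}
On the right hand terms, $A\times1\subset\Pi(A)$ induces the inclusion of the first summand, and $\Theta$ induces the projection to the second. So $\Theta_*$ is onto, and its kernel is generated by the images of $H_3(A\times1)$ and $H_3(\Pi(A_0))$.

It remains to show that $H_3(\Pi(A_0))$ is the image of $H_3(\Pi')=\Lambda^3\Pi'$, where $\Pi'$ is the free abelian subgroup $A_0^2\times\langle\tau^2\rangle$. The inclusion induces a map of Wang sequences. It is onto on the left hand terms, and on the right hand terms it is
\[1+\tau\colon H_2(A_0^2)\to H_2(A_0^2)^\tau.\]
A basis of $A_0$ decomposes $H_2(A_0^2)$ into regular representations of $\Z/2\Z$ and sign representations, the latter spanned by the elements $a\otimes a$. In both, $1+\tau$ maps onto the invariants.
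\end{proof}

\subsection{Step two: The kernel and image of $\Phi_*$}
Let $\iota\colon\Pi(R^*)\to G$ send $(a,b)$ to $\diag(a,b)$ and $\tau$ to $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. It induces a filtered chain map $\iota\colon\cM(R^*)\to\cC^1$. Since $\det w=1$ and $\det(\be_1,w\be_1)=1$, this map preserves the attached cochains. The maps $\Phi$ and $m$ restrict to a chain map $\cC^2\to\cL(R^*)$, and its composition with $\iota$ is therefore $\Theta$.

\begin{lemma}\label{C2}
\begin{enumerate}[(i)]
\item The map $\iota_*\colon H_3(\Pi(R^*))\to H_3(\cC^2)$ is surjective.
\item The map $(\det_*,m_*)\colon H_2(\cC^2)\to\Lambda^2R^*\oplus\wedge^2(R^*)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G$ acts transitively on $X_0$, $X_1$ and $X_2$, with stabilizers $B$, $T$ and $Z$. By \eqref{graded} and Shapiro's lemma, $\iota$ induces on the two graded pieces the map $H_*(T)\to H_*(B)$ and the identity of $H_*(T)$. So $\iota\colon\cM(R^*)\to\cC^1$ is a homology isomorphism, by Theorem~\ref{NSthm}(i).

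Consider the composition
\[H_{n-2}(Z)=H_n(\cC^2,\cC^1)\to H_{n-1}(\cC^1)\to H_{n-1}(\cC^1,\cC^0)=H_{n-2}(T).\]
Since $Z$ is central, each of the three face maps $X_2\to X_1$ induces the map given by $Z\subset T$. Up to sign, the composition is thus also given by $Z\subset T$. For $n=2$ and $n=3$ it is injective, so $H_n(\cC^1)\to H_n(\cC^2)$ is onto. This proves (i).

For $n=3$ the image of the composition is $Z=T^\tau$, the right hand term of \eqref{H2Pi}. So every class in $H_2(\cC^2)$ comes from an element $(x,y)\in\Lambda^2R^*\oplus\wedge^2(R^*)$. Its image under $m_*$ is $y$. If $y=0$, its image under $\det_*$ is $x$. This proves (ii).
\end{proof}

\begin{thm}\label{GL2thm}
The map $\Phi_*$ induces an isomorphism $H_3(G)/D_2\cong\Bh(R)$.
\end{thm}
\begin{proof}
We have $\Phi_*\iota_*=\chi\Theta_*$. Since $w^2=-1$, the map $\iota$ takes $(R^*)^2\times\langle\tau^2\rangle$ onto $T$. Proposition~\ref{monomial} therefore gives
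\begin{equation}\label{kerTheta}
\iota_*(\Ker\Theta_*)=D_2.
\end{equation}
In particular $\Phi_*(D_2)=0$. The proposition also shows that the image of $\Phi_*$ contains $\chi(L(R^*))$.

\emph{Surjectivity.} By \eqref{LBB} it suffices to show that $H_3(G)\to\B(R)$ is onto. Given $\sum n_i[z_i]\in\B(R)$, choose generic tuples $\sigma_i$ with $z(c(\sigma_i))=z_i$, and let $x=\sum n_i\sigma_i$. Then $\partial x$ is a cycle in $\cC^2$. Its class is killed by $\det_*$, because it bounds in the bar complex of $G$. Its image under $m_*$ is $\sum n_i\,z_i\wedge(1-z_i)=0$. By Lemma~\ref{C2}(ii), $\partial x=\partial x'$ for some $x'\in\cC^2_3$. The cycle $x-x'$ maps to $\sum n_i[z_i]$.

\emph{Injectivity.} Let $x\in\cC_3$ be a cycle with $\epsilon\Phi(x)=0$. By Proposition~\ref{cocycle} we can subtract a boundary so that $\Phi(x)=0$ in $\Pt(R)$. The cross-ratio $z$ identifies $X_3/G$ with $W$, so $H_3(\cC^3,\cC^2)=\Z[W]$ by \eqref{graded}. The class of $x$ in this group is the second component of $\Phi(x)$, which is zero. Hence
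\[x=x'+\partial y,\qquad x'\in\cC^2_3,\quad y\in\cC^3_4.\]
By Proposition~\ref{cocycle} again, $\Phi(\partial y)=0$, so $\Phi(x')=0$ in $Q(R^*)$. By Lemma~\ref{C2}(i), the class of $x'$ in $H_3(\cC^2)$ is $\iota_*(\xi)$ for some $\xi$, and $\Theta_*(\xi)=\Phi(x')=0$. By \eqref{kerTheta}, the class of $x$ lies in $D_2$.
\end{proof}

\subsection{Step three: Passing to $\GL(3,R)$}
The construction below is that of \cite[Section~7.1]{Z}, which draws on Igusa and Fock--Goncharov. We modify it so that it is invariant under all of $\GL(3,R)$.

\begin{prop}\label{GL3prop}
The map $\Phi_*$ factors through $H_3(G)\to H_3(\GL(3,R))$.
\end{prop}
\begin{proof}
\emph{A correction term.} Let $x=(x_S)$ be a family in an abelian group $A$, indexed by the three element subsets of $\{0,\dots,n\}$. Let $x^{(i)}$ be the cochain on the $i$th face of $\Delta^n$ with value $x_{\{i,j,l\}}$ on the edge $\{j,l\}$. Put $dx=\sum(-1)^ix^{(i)}$. Then $\partial d=-d\partial$.

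For $n=3$, let $t_l$ be the member of the family whose index omits $l$, and put $t_{ll'}=t_{l'}/t_l$. The image of $m(dx)$ in $\wedge^2(A)$ is
\[t_{12}\wedge t_{23}-t_{02}\wedge t_{23}+t_{01}\wedge t_{13}-t_{01}\wedge t_{12}=0.\]
When $A$ is free on the $x_S$, there is thus a unique $\eta(x)\in Q(A)$ with $\beta\eta(x)=m(dx)$. By naturality this defines $\eta(x)$ in general. As in Lemma~\ref{omega}, it is invariant under rescaling.

For $n=4$, let $c^*$ be the cochain with $c^*_{jl}=x_{\{0,\dots,4\}\setminus\{j,l\}}$. The cochain $x^{(i)}$ is obtained from $\partial_ic^*$ by interchanging opposite edges, which preserves $z$ and $z'$. So the pairs $(z_i,z_i')=(z(x^{(i)}),z'(x^{(i)}))$ satisfy \eqref{five}. Since $\partial d=-d\partial$, we have
\[\beta\big(\omega(dx)+\eta(\partial x)\big)=-\sum(-1)^i\ell(z_i)\wedge\ell(z_i').\]
Apply Lemma~\ref{recognize} to the free abelian group on the $x_S$. It shows that
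\begin{equation}\label{deta}
\epsilon\Phi(dx)=-\chi\eta(\partial x)
\end{equation}
for every family $x$ in $R^*$ whose five cochains $x^{(i)}$ are ideal.

\emph{The cocycle.} Say that vectors in $R^3$ are in general position if any three of them form a basis. For such vectors, let $(u\,|\,v_0,\dots,v_n)$ be the ideal cochain $\det(u,v_j,v_l)$, considered up to rescaling. A tuple $u=(u_0,\dots,u_n)$ in general position determines a family $x$, namely its $3\times3$ minors with the columns in increasing order. We write $du$ and $\eta(u)$ for $dx$ and $\eta(x)$. Then
\[du=\sum_i(-1)^i(u_i\,|\,{-u_0},\dots,-u_{i-1},u_{i+1},\dots,u_n).\]
Consider the tuples $(g_0,\dots,g_n)$ in $\GL(3,R)$ for which all the vectors $u_i=g_i\be_1$ and $v_i=g_i\be_2$ are in general position. Since $k$ is infinite, they span a free resolution of $\Z$. Put
\[J(g_0,\dots,g_n)=\sum_i(u_i\,|\,{-u_0},\dots,-u_{i-1},v_i,u_{i+1},\dots,u_n).\]
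Then $\partial J-J\partial=d$. Define the $\GL(3,R)$--invariant map $\Psi=\epsilon\Phi J-\chi\eta$ in degree three. We have
\[\widehat\nu\Psi=m\partial J-md=mJ\partial,\qquad\Psi\partial=\epsilon\Phi\partial J-\epsilon\Phi d-\chi\eta\partial=0,\]
where the last equality uses Lemma~\ref{ideal4} and \eqref{deta}. So $\Psi$ induces a map $H_3(\GL(3,R))\to\Bh(R)$.

\emph{Its restriction to $G$.} The subgroup $G$ fixes $\be_3$. The tuples for which $\be_3$ and all $u_i,v_i$ are in general position span a free resolution of $\Z$ over $G$. On this resolution define the $G$--invariant maps
\begin{gather*}
p(g_0,\dots,g_n)=(\be_3\,|\,u_0,\dots,u_n),\\
h(g_0,\dots,g_n)=\sum_i(u_i\,|\,{-\be_3},-u_0,\dots,-u_{i-1},v_i,u_{i+1},\dots,u_n),
\end{gather*}
and let $s(g_0,\dots,g_n)=(\be_3,u_0,\dots,u_n)$.

The map $\epsilon\Phi p$ induces $\Phi_*$. Indeed, both this resolution and the generic part of $\widetilde\cC$ map equivariantly to the acyclic complex of tuples of vectors in general position in $R^2$, and both cocycles are pulled back from the same cocycle there.

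Separating the terms of $\partial h$ that omit $-\be_3$ and those that omit $v_i$, we find
\[\partial h+h\partial=J-p+ds.\]
Let $y$ be a $3$--cycle in the coinvariants. Then $\eta(\partial sy)=\eta(y)-\eta(s\partial y)=\eta(y)$. Applying $\epsilon\Phi$ to the last display and using \eqref{deta}, we get
\[0=\epsilon\Phi J(y)-\epsilon\Phi p(y)-\chi\eta(y)=\Psi(y)-\epsilon\Phi p(y).\qedhere\]
\end{proof}

\begin{remark}
By Theorem~\ref{GL2thm} and Proposition~\ref{GL3prop}, the kernel of the map $H_3(G)\to H_3(\GL(3,R))$ lies in $D_2$. This is all that we use below. It also follows from Mirzaii's description of that kernel~\cite{Mkernel}.
\end{remark}

\subsection{Step four: The kernel and image of $\kappa$}

\begin{prop}\label{kappaprop}
The map $\kappa$ induces an isomorphism $H_3(G)/D_2\cong K_3^{\ind}(R)$.
\end{prop}
\begin{proof}
Identify $H_3(\GL(R))$ with $H_3(\GL(3,R))$, and let $i_*$ be the map from $H_3(G)$ to this group. By multilinearity and conjugation by permutation matrices, $D_\infty$ is generated by $i_*(D_2)$ and the classes $a\cup b\cup c$. So $\kappa(D_2)=0$, and $\kappa$ is onto by Theorem~\ref{NSthm}(iii).

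Let $\kappa(x)=0$. After subtracting an element of $D_2$, we have $i_*(x)=\sum n_l\,a_l\cup b_l\cup c_l$. By Theorem~\ref{NSthm}(iii), $\sum n_l\{a_l,b_l,c_l\}=0$ in $K_3^M(R)$. Since $\cup$ is graded commutative, $i_*(x)$ is therefore a combination of classes $a\cup b\cup c$ with $\{a,b\}=0$ in $K_2^M(R)$. For these, $a\cup b$ comes from $H_2(\GL(1,R))=\Lambda^2R^*$, by Theorem~\ref{NSthm}(iii) with $n=2$. So $a\cup b\cup c\in i_*(D_2)$.

After subtracting a further element of $D_2$, we thus have $i_*(x)=0$. Then $\Phi_*(x)=0$ by Proposition~\ref{GL3prop}, and $x\in D_2$ by Theorem~\ref{GL2thm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for infinite $k$]
By Theorem~\ref{GL2thm} and Proposition~\ref{kappaprop}, there is a unique isomorphism $\widehat\lambda$ with
\begin{equation}\label{lambdadef}
\widehat\lambda\circ\kappa=\Phi_*.
\end{equation}
It is natural because $\kappa$ and $\Phi_*$ are natural and $\kappa$ is onto. For torsion free $E$, Proposition~\ref{anyE} identifies $\Bh(R)$ with the kernel of $\widehat\nu$ on $\Ph_E(R)$. The image of $\widehat\nu$ contains that of $\beta$. So its cokernel is $\wedge^2(R^*)/\langle z\wedge(1-z)\rangle=K_2(R)$.
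\end{proof}

\begin{remark}
For a generic tuple with cochain $c$, we have $\epsilon\Phi(c)=\widehat\sigma(c)-\chi\theta\widehat\sigma(\partial c)$. The cochain is invariant under $\SL(2,R)$, so the last term vanishes on cycles of that group. Hence $\Phi_*$ restricts to Zickert's map on $H_3(\SL(2,F))$. For an infinite field $F$ this group surjects onto $K_3^{\ind}(F)$ \cite[Lemma~5.1]{HT}. So $\widehat\lambda$ agrees with Zickert's isomorphism whenever the latter is defined.
\end{remark}

\section{Finite fields and torsion}\label{secFields}

Let $F$ be a field with at least four elements and let $\overline F$ be an algebraic closure. Theorem~\ref{main} has been proved for $\overline F$. For an integer $r$, write $\delta_r(\xi)=\diag(\xi,\xi^r)$.

\subsection{Finite fields}

\begin{proof}[Proof of Theorem~\ref{main} for $F=\F_q$]
Put $n=q^2-1$. By Theorem~\ref{orders}, Lemma~\ref{Lcyclic} and \eqref{LBB}, both $K_3^{\ind}(F)$ and $\Bh(F)$ have at most $n$ elements.

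The cyclic group $\mu=\F_{q^2}^*$ embeds in $\GL(2,F)$, and over $\overline F$ this embedding is conjugate to $\delta_q$. The map $H_3(\mu\times\mu)\to K_3^{\ind}(\overline F)$ given by $\kappa$ kills the homology of both factors. By the K\"unneth formula, it factors through $\Tor(\mu,\mu)$. On this quotient the endomorphism $(\xi,\xi')\mapsto(\xi,\xi'^{-q})$ acts as multiplication by $-q$. Hence $\kappa\delta_{q*}=-q\,\kappa\delta_{-1*}$ on $H_3(\mu)\cong\Z/n\Z$. By Theorem~\ref{Suslintors}, this map is injective.

So the image of $H_3(\GL(2,F))$ in $K_3^{\ind}(\overline F)\cong\Bh(\overline F)$ has at least $n$ elements. This map factors through each of
\[\kappa\colon H_3(\GL(2,F))\to K_3^{\ind}(F),\qquad\Phi_*\colon H_3(\GL(2,F))\to\Bh(F).\]
By counting, both are surjective and both targets inject into $K_3^{\ind}(\overline F)$. They therefore have the same kernel, and \eqref{lambdadef} again defines an isomorphism. Naturality and the exact sequence follow as before.
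\end{proof}

\begin{ex}
Let $F=\F_5$ and $E=\Z$, with $\pi(1)=2$ and $N=4\Z$. The group $\Ph_E(F)$ is generated by the flattenings $a=(1,2)$, $b=(2,1)$, $c=(3,3)$ and by $t=\chi(1\cdot4)$, which satisfies $8t=0$. Using \eqref{shift}, the six five term tuples give the relations
\[b=3t,\qquad3a=2b,\qquad a=2c-3t.\]
So $t=-6c$, and $c$ generates $\Ph_E(F)$. Since $\widehat\nu(c)$ is the nonzero element of $\wedge^2(\Z)=\Z/2\Z$, the element $2(3,3)$ generates $K_3(\F_5)=\Z/24\Z$.
\end{ex}

\subsection{Injectivity of $\chi$}

\begin{lemma}\label{Linj}
For every subgroup $\mu\subset\mu_F$, the map $L(\mu)\to\Bh(F)$ is injective, and $L(\mu)\cong\widetilde\mu$. In particular, $\chi\colon L(F^*)\to\Bh(F)$ is injective.
\end{lemma}
\begin{proof}
Suppose first that $\mu$ has finite order $n$. By the naturality of $\Theta$, the composition
\[H_3(\mu)\xrightarrow{\ \delta_{-1*}\ }H_3(\Pi(\mu))\xrightarrow{\ \Theta_*\ }L(\mu)\to\Bh(F)\to\Bh(\overline F)\]
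equals $\widehat\lambda\kappa\delta_{-1*}$. It is injective by Theorem~\ref{Suslintors}. So $L(\mu)\to\Bh(F)$ is injective on a subgroup of order $n$. By Lemma~\ref{Lcyclic}, this subgroup contains every element of prime order in $L(\mu)$, so the map is injective.

Injectivity for general $\mu$ follows by passing to the limit. It shows that $L(\mu)$ is the increasing union of the cyclic groups of Lemma~\ref{Lcyclic}, and this union is isomorphic to $\widetilde\mu$. Finally, $L(F^*)=L(\mu_F)$ by the same lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allE}]
The torsion subgroup of $E$ maps isomorphically onto $\mu_E$, so $L(E)=L(\mu_E)$ by Lemma~\ref{Lcyclic}. The second sequence now follows from Proposition~\ref{anyE}, Lemma~\ref{Linj} and Theorem~\ref{main}.

By Lemma~\ref{surj} applied to $E\to F^*$, the first sequence is exact except possibly on the left. Let $E'=\fr E$ and $K=\Ker(E'\to E)$. The map $\chi'\colon Q(E',N')\to\Ph_{E'}(F)$ has kernel contained in $L(E',N')$. Since $E'$ is torsion free, $\chi'$ is injective by Proposition~\ref{anyE} and Lemma~\ref{Linj}.

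Now let $y\in Q(E,\Z)=E/2\Z$ satisfy $\chi(y)=0$, and lift it to $y'\in Q(E',N')$. By Lemma~\ref{surj}, $\chi'(y')=\chi'(y'')$ for some $y''$ in the image of $Q(E',K)$. Hence $y'=y''$, and $y=0$.
\end{proof}

\begin{remark}\label{dual}
Unlike Theorem~\ref{main}, the injectivity of $\chi$ does not extend to local rings. Let $p$ be an odd prime, $q=p^d$ and $R=\overline\F_p[\varepsilon]/(\varepsilon^2)$. The group $A=1+\varepsilon\F_q$ is a direct summand of $R^*$, so $L(A)$ is a direct summand of $L(R^*)$. Computing with the extension $\Z^d\to A$ shows that $L(A)$ has order $p^{d(d+1)/2}$. By Proposition~\ref{monomial}, its image in $K_3^{\ind}(R)$ comes from $H_3(\GL(\F_q[\varepsilon]))$, and hence from $K_3(\F_q[\varepsilon])$. The $p$--part of the latter group has order $q^2$ by Hesselholt--Madsen~\cite{HM}. For $d\ge4$, the map $\chi$ therefore has a nonzero kernel on $L(A)$.
\end{remark}

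\begin{remark}
The group $\Bh(R)$ and the map $\Phi_*$ are defined whenever $|k|\ge4$. We have not determined whether Theorem~\ref{main} holds for local rings with finite residue field that are not themselves fields.
\end{remark}

\end{document}
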